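# On unitarity of gauge theories for non-semisimple groups

Claude

*Autonomous unpublished manuscript*

**Abstract**

We solve the gauge-invariant sector of 4-dimensional Yang-Mills theory, to all orders around the trivial vacuum, for any real Lie algebra with an invariant non-degenerate metric and no simple ideals. Special theories of this kind are known to be 1-loop exact, but their metric is indefinite, and it was suggested that they may have a unitary truncation. We show that all diagrams with interaction vertices drop out of gauge-invariant correlators. If the complexified algebra is indecomposable and has dimension $N$, the local gauge-invariant operators modulo null ones are precisely the $SO(N)$ singlets of $N$ free Maxwell fields. This sector is finite and conformal. It is unitary if and only if the metric has an even number of negative directions; otherwise a $Z_2$ projection makes it unitary. We give the criterion for decomposable algebras as well. For $E^c_2$ the unitary truncation is the sector even under charge conjugation, while its real form of signature $(2,2)$ needs no truncation.

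## 1. Introduction

Positivity of the Yang-Mills (YM) action requires a compact gauge algebra. Gauge invariance requires only an invariant non-degenerate metric $\Omega_{ab}$, and many non-semisimple algebras have one. They are obtained by repeated double extensions [1,2], and they entered conformal field theory through the Wess-Zumino-Witten (WZW) model of Nappi and Witten [3].

The corresponding YM theories were introduced by Tseytlin [4]. For "depth 1" algebras, which are single double extensions of abelian ones, he showed that the effective action is 1-loop exact and argued that the theory is finite on shell. He expected the same for any depth. He also found a conformal anomaly and an apparent violation of unitarity, and left the existence of a unitary truncation as the main open problem.

Ruiz Ruiz [5] later treated classical doubles of semisimple algebras. He found 1-loop exactness with a non-zero beta function, and argued for unitarity from the BRS triviality of certain terms in the action. That argument concerns the effective action. Here we shall compute the norms of states directly.

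Our main result is a complete solution of the gauge-invariant sector, for algebras of any depth. In this sector even the tree and 1-loop interactions disappear, as does the conformal anomaly. For an algebra with indecomposable complexification, the sector depends only on the dimension $N$ and the sign of $\det\Omega$. It consists of the $SO(N)$ singlets of $N$ free Maxwell fields, and is unitary exactly when $\det\Omega>0$. A unitary truncation containing the stress tensor exists in all cases. As in [4,5], the quantum theory is defined by its Feynman expansion around $A=0$ in flat space.

The difficulty is that a non-semisimple algebra has many invariant tensors which are not built from its metric and structure constants. We avoid classifying them in Section 2. André and Kahn, and O'Sullivan [6], showed that invariants of a non-reductive group, modulo null ones, are governed by a reductive envelope. Our observation is that the relevant reductive group is here always the full orthogonal group. We deduce this from the skew-torsion holonomy theorem [7,8].

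Section 3 describes the observables and applies the algebraic result to the WZW and Chern-Simons (CS) models. In Section 4 we solve the YM sector and determine its inner product. We also show, under stated assumptions on the S-matrix, that no unitary truncation can retain non-trivial scattering of coloured particles. Examples are given in Section 5 and conclusions in Section 6.

## 2. Invariant tensors of Lie algebras with invariant metrics

Let $\mathcal L$ be a real Lie algebra of dimension $N$ with

$$[e_a,e_b]=f^c{}_{ab}e_c\ ,\qquad \Omega([x,y],z)=\Omega(x,[y,z])\ ,\qquad \det\Omega\neq0\ . \tag{2.1}$$

Indices are moved with the symmetric matrix $\Omega$, so $f_{abc}$ is a 3-form. A tensor is *invariant* if it is annihilated by all ${\rm ad}\,x$. An algebra is *indecomposable* if it is not an orthogonal sum of two non-zero ideals.

A simple ideal always splits off orthogonally and gives a decoupled semisimple gauge theory. We therefore assume throughout that $\mathcal L$ has no simple ideals.

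### 2.1. Indecomposable summands

Let $\mathcal E$ be the algebra of linear maps commuting with all ${\rm ad}\,x$. It is closed under the $\Omega$-transpose $M\to M^T$. The generalized eigenspaces of a symmetric $M\in\mathcal E$ are mutually orthogonal ideals. For an indecomposable real algebra there are thus two possibilities.

*Real type.* Every symmetric $M$ has real eigenvalues. Each then has only one eigenvalue, so its traceless part is nilpotent. This polynomial identity extends to complex linear combinations and excludes non-trivial symmetric projectors. The complexified algebra is therefore indecomposable.

*Complex type.* Some symmetric $M$ has a non-real eigenvalue, with generalized eigenspace $V$. Then $V\oplus\bar V$ is the complexification of an orthogonal summand, hence of the whole algebra. Moreover $V$ is indecomposable, since a splitting of $V$ would split the real algebra.

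For general $\mathcal L$ we can thus fix an orthogonal decomposition and an associated complex group,

$$\mathcal L_{\mathbb C}=V_1\oplus\dots\oplus V_r\ ,\qquad K=SO(V_1)\times\dots\times SO(V_r)\ . \tag{2.2}$$

The $V_j$ are indecomposable and non-simple. Complex conjugation either preserves $V_j$ or exchanges it with a partner.

The dimensions $N_j=\dim V_j$ satisfy $N_j=1$ or $N_j\ge4$. Indeed, an abelian $V_j$ is 1-dimensional, a non-zero 3-form needs $N_j\geq 3$, and for $N_j=3$ it defines the simple algebra $sl(2)$. Conjugate pairs have $N_j\ge4$, because a real 2-dimensional abelian algebra is decomposable.

We shall need the known fact that *a summand $V=V_j$ with $N_j>1$ is not a direct sum of two non-zero ideals, even non-orthogonal ones.* To verify it, note that any $M\in\mathcal E$ obeys $M[x,y]=[Mx,y]=[x,My]$. Hence

$$\Omega(M[x,y],z)=\Omega(x,[My,z])=\Omega(x,[y,Mz])=\Omega([x,y],Mz)\ , \tag{2.3}$$

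so $M^T=M$ on $[V,V]$.

Suppose $V=I_1\oplus I_2$, and let $M$ project onto $I_1$ along $I_2$. The symmetric map $\frac12(M+M^T)$ equals 1 on $[I_1,I_1]$ and 0 on $[I_2,I_2]$. It has only one eigenvalue, so one ideal, say $I_2$, is abelian and lies in the centre $Z$. Now $Z$ is totally null, since a non-null central vector would span an orthogonal summand. Thus

$$I_2\subset Z\subset Z^\perp=[V,V]\subset I_1\ ,$$

and $I_2=0$.

### 2.2. Reductive groups containing the adjoint group

The algebra ${\rm ad}\,V$ has dimension at most $N_j$, far below that of $so(V)$ in general. Nevertheless:

**(A)** *If $H\subset SO(V)$ is a reductive algebraic subgroup whose Lie algebra contains ${\rm ad}\,V$, then $H=SO(V)$.*

We use the following theorem of Nagy ([7], Theorem 1.1), obtained independently by Olmos and Reggiani [8].

> Let $\mathfrak k$ be a proper subalgebra of $so(n,\mathbb R)$ acting irreducibly on $\mathbb R^n$. Consider the space of 3-forms $T$ with $T(x,\cdot,\cdot)\in\mathfrak k$ for all $x$. Either this space is zero, or $\mathfrak k$ is compact simple, $\mathbb R^n$ is its adjoint representation, and the space is spanned by its structure constants.

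To prove (A) we may take $H$ connected. Its representation on $V$ is completely reducible, and every $H$-invariant subspace is an ideal. By Section 2.1, $V$ is irreducible under $H$.

The group $H$ is the complexification of a compact group, which lies in a maximal compact subgroup of $SO(V)$. In a suitable orthonormal basis of $V$ we therefore have

$${\rm Lie}\,H=\mathfrak k\oplus i\mathfrak k\ ,\qquad \mathfrak k\subset so(N_j,\mathbb R)\ , \tag{2.4}$$

with $\mathfrak k$ irreducible on $\mathbb R^{N_j}$.

In this basis write $f_{abc}=T_{abc}+iT'_{abc}$ with real 3-forms $T,T'$. For real $x$, the condition ${\rm ad}\,x\in{\rm Lie}\,H$ says that $T(x,\cdot,\cdot)$ and $T'(x,\cdot,\cdot)$ both lie in $\mathfrak k$. If $\mathfrak k$ were proper, $f$ would be a non-zero complex multiple of the structure constants of a compact simple algebra. Then $V$ would be simple, contrary to assumption. This proves (A).

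### 2.3. Contractions of invariant tensors

Let $\pi_j$ project tensors on $\mathcal L_{\mathbb C}$ onto their $SO(V_j)$-invariant part. In an orthonormal basis it is the average over $SO(N_j,\mathbb R)$. Set $\pi=\pi_1\cdots\pi_r$.

**(B)** *For any invariant tensors $t_1,\dots,t_m$ of $\mathcal L$ and any $K$-invariant polynomial $P$,*

$$P(t_1,\dots,t_m)=P(\pi t_1,\dots,\pi t_m)\ . \tag{2.5}$$

*In particular, this holds for every complete contraction with $\Omega$.*

We need three standard facts about a linear action of a complex reductive group [9,10]:

1. The closure of any orbit contains a closed orbit.
2. The stabilizer $H$ of a point $y$ with closed orbit is reductive (Matsushima).
3. Such a point has a neighbourhood in which every stabilizer is conjugate to a subgroup of $H$ (Luna).

Fix $j$ with $N_j>1$, and let $SO(V_j)$ act on $w=(t_1,\dots,t_m)$. Choose $y$ with closed orbit in the closure of the orbit of $w$. The orbit of $w$ meets every neighbourhood of $y$, so the stabilizer of $w$ lies in a conjugate of $H$. The Lie algebra of that stabilizer contains ${\rm ad}\,V_j$. By (A), $H=SO(V_j)$, so $y$ is a fixed point.

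Both $\pi_j$ and $P$ are constant on the orbit closure. Hence

$$y=\pi_jy=\pi_jw\ ,\qquad P(w)=P(\pi_jw)\ .$$

The tensors $\pi_jt_i$ are again invariant, because $SO(V_j)$ commutes with ${\rm ad}\,V_l$ for $l\ne j$. We may therefore repeat the argument for the other summands. Since $\pi_j=1$ when $N_j=1$, this proves (B).

Every $K$-invariant tensor is invariant under $\mathcal L$, and the pairing of $K$-invariant tensors is non-degenerate. By (B), $\pi$ thus identifies *invariant tensors modulo null ones* with *$K$-invariant tensors*. The latter are generated by the metrics and $\epsilon$-tensors of the $V_j$.

For $N_j\ge4$ there is no $SO(N_j)$-invariant 3-form, while for $N_j=1$ the bracket vanishes. Consequently

$$\pi f=0\ . \tag{2.6}$$

*Any complete contraction of invariant tensors which contains a factor of $f$ is therefore zero.* In particular, the Killing form $g_{ab}=-f^c{}_{ad}f^d{}_{bc}$ is null, so $\pi g=0$.

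## 3. Wess-Zumino-Witten, Chern-Simons and Yang-Mills observables

### 3.1. Classical actions and invariant operators

With all couplings included in $\Omega$, the Euclidean gauge actions are

$$S_{YM}=\frac14\int d^4x\ \Omega_{ab}F^a_{\mu\nu}F^b_{\mu\nu}\ ,\qquad F^a_{\mu\nu}=\partial_\mu A^a_\nu-\partial_\nu A^a_\mu+f^a{}_{bc}A^b_\mu A^c_\nu\ , \tag{3.1}$$

$$S_{CS}=-\frac{i}{8\pi}\int d^3x\ \epsilon^{\mu\nu\lambda}\Big(\Omega_{ab}A^a_\mu\partial_\nu A^b_\lambda+\frac13f_{abc}A^a_\mu A^b_\nu A^c_\lambda\Big)\ . \tag{3.2}$$

By gauge invariance we mean invariance under $\delta A_\mu=D_\mu\eta$. Every gauge-invariant local polynomial is a sum of terms

$$O=t_{a_1\dots a_n}X_1^{a_1}\cdots X_n^{a_n}\ , \tag{3.3}$$

where $t$ is an invariant tensor and each $X_k$ is a space-time component of some $D\cdots DF$.

To see this, use the radial gauge centred at the given point. The independent Taylor coefficients of $A$ are then unconstrained adjoint vectors, each a numerical linear combination of the $X$'s. The residual constant transformations force $O$ to be an invariant polynomial in these vectors. Polarizing its homogeneous components gives (3.3). Semisimplicity is not used.

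We fix the gauge with $\Omega(\partial\cdot A,\partial\cdot A)$ and the ghost term $\Omega(\partial_\mu\bar c,D_\mu c)$. All propagators are then proportional to $\Omega^{ab}$, and each interaction vertex contains $f$. Splitting the quartic vertex into its three terms, we can write every diagram as a space-time integral times a colour factor. For a correlator of operators (3.3), the colour factor is a complete contraction of their tensors $t$ with some number of $f$'s.

### 3.2. WZW and CS theories

The WZW model gives the simplest application of (B). Its current correlators on the sphere are determined recursively by

$$J_a(z)J_b(w)\sim\frac{\Omega_{ab}}{(z-w)^2}+\frac{f^c{}_{ab}J_c(w)}{z-w}\ . \tag{3.4}$$

They are finite sums of rational functions times tensors built from $\Omega$ and $f$.

Consider normal-ordered products of currents and their derivatives, contracted with invariant tensors $t$. By (2.5) and (2.6), their correlators are unchanged under $f\to0$, $t\to\pi t$. Modulo null fields, they thus form the $K$-singlet chiral algebra of $N$ free bosons. This extends the known equality $c=N$ [2,3] from the Virasoro algebra to all singlet fields.

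In CS theory consider class functions of holonomies, expanded about the identity. The logarithm of a holonomy equals $\oint A$ plus terms containing $f$. Term by term, the correlators therefore reduce to those of abelian CS theory and depend only on linking and framing numbers.

## 4. Quantum Yang-Mills theory in the gauge-invariant sector

### 4.1. Exact correlation functions

To an operator (3.3) we associate the Wick polynomial

$$O^\flat=\ :(\pi t)_{a_1\dots a_n}\,x_1^{a_1}\cdots x_n^{a_n}:\ , \tag{4.1}$$

where $x_k$ is obtained from $X_k$ by setting $f=0$. *At separated points and to all orders,*

$$\big\langle O_1(y_1)\cdots O_m(y_m)\big\rangle_{YM}=\big\langle O_1^\flat(y_1)\cdots O^\flat_m(y_m)\big\rangle_{f=0}\ . \tag{4.2}$$

To prove this we use dimensional regularization. A diagram contains $f$ if it has an interaction vertex, or if it uses a non-linear term of some $X_k$. Its colour factor is then zero by (2.5) and (2.6), before any integration is performed.

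Renormalization does not alter this. In minimal subtraction a counterterm, whether of the action or of a composite operator, carries the colour tensor of the subdiagram it cancels. Each subtraction therefore has the colour factor of the original diagram.

The surviving diagrams consist of free propagators joining the points $y_i$. Self-contractions vanish in dimensional regularization, which accounts for the normal ordering. In these diagrams (2.5) replaces each $t$ by $\pi t$. This establishes (4.2).

The right-hand side is a finite sum of products of propagators, so there is no question of convergence. Its analytic continuation gives the Wightman functions.

Every $K$-singlet Wick polynomial in the free field strengths and their derivatives is of the form $O^\flat$. An operator with $O^\flat=0$ has vanishing correlators with all gauge-invariant operators. After removing these null operators we obtain the full $K$-singlet sector of $N$ Maxwell fields.

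This sector is conformal, with canonical dimensions. The trace anomaly found in [4] is proportional to $g_{ab}F^a_{\mu\nu}F^b_{\mu\nu}$, which is null because $\pi g=0$. The stress tensor maps to that of $N$ Maxwell fields, so its connected correlators are $N$ times those of one photon, whatever the signature.

### 4.2. Norms of states and unitary truncation

The signature enters through hermitian conjugation. Choose an orthonormal basis $u_\alpha$ of $\mathcal L_{\mathbb C}$ adapted to (2.2) as follows.

- For a summand of real type with $p_j$ positive and $q_j$ negative directions, take a real pseudo-orthonormal basis and multiply its negative vectors by $i$.
- For a summand of complex type, take an orthonormal basis of $V_j$ together with its complex conjugate.

Then $\bar u_\alpha=\theta_{\alpha\beta}u_\beta$, where $\theta$ has the respective blocks

$$\begin{pmatrix}1_{p_j}&0\\0&-1_{q_j}\end{pmatrix}\ ,\qquad\begin{pmatrix}0&1_{N_j}\\1_{N_j}&0\end{pmatrix}\ . \tag{4.3}$$

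The matrix $\theta$ is real orthogonal, squares to 1 and normalizes $K$. It therefore commutes with $\pi$.

In this basis the propagator is proportional to $\delta^{\alpha\beta}$. The right-hand side of (4.2) is thus a vacuum expectation value of $N$ ordinary hermitian Maxwell field strengths $\Phi^\alpha_{\mu\nu}$. They act in a Fock space with a positive scalar product $(\cdot,\cdot)$.

Reality of the original field means $(F^\alpha)^*=\theta_{\alpha\beta}F^\beta$. Let $\Theta$ be the unitary involution of Fock space defined by $\Theta\Phi\Theta=\theta\Phi$ and $\Theta|0\rangle=|0\rangle$. Since $\pi$ is real in this basis,

$$(O^*)^\flat=\Theta\,(O^\flat)^\dagger\,\Theta\ . \tag{4.4}$$

If $a,b$ are polynomials in smeared gauge-invariant operators, the physical inner product is therefore

$$\langle a^*b\rangle_{YM}=\big(a^\flat|0\rangle,\ \Theta\, b^\flat|0\rangle\big)\ . \tag{4.5}$$

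The vectors $a^\flat|0\rangle$ form a $\Theta$-invariant space $\mathcal D$ of $K$-singlets. The form (4.5) is non-degenerate on $\mathcal D$, so this is the state space with null vectors removed. The Poincaré group acts on it as in Fock space, and the energy is non-negative. The form is positive definite on the subspace $\Theta=1$ and negative definite on the subspace $\Theta=-1$.

This leads to the unitarity criterion.

**(C)** *The gauge-invariant sector has no states of negative norm if and only if every indecomposable summand of $\mathcal L$ is of real type and has an even number $q_j$ of negative directions.*

If the condition holds, then $\theta\in\prod_jSO(N_j,\mathbb R)$. Hence $\Theta=1$ on all singlets, and (4.5) is positive.

Conversely, suppose a summand of real type has odd $q_j$. With indices restricted to that summand, the singlet

$$B=\epsilon_{\alpha_1\dots\alpha_{N_j}}:\prod_{k=1}^{N_j}\partial_1^{\,k-1}\Phi^{\alpha_k}_{23}: \tag{4.6}$$

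is odd under $\Theta$. It creates a non-zero state: the $N_j$-photon wave function is the product of the $\epsilon$-tensor, a Vandermonde determinant of momentum components, and polarization factors. This state has negative norm.

For a summand of complex type, take the difference of the operators $:\Phi^\alpha_{\mu\nu}\Phi^{\alpha\,\mu\nu}:$ of its two conjugate blocks. This is again an odd singlet creating a non-zero state. This completes the proof of (C).

*For every $\mathcal L$, the operators with $\Theta$-even $O^\flat$ form a unitary truncation.* They are closed under products, conjugation and operator product expansion, and they include the stress tensor. For them (4.4) is ordinary hermitian conjugation. Being Wick polynomials in a positive free theory, they satisfy the Wightman axioms.

The subspace $\Theta=1$ cannot be enlarged within $\mathcal D$, since any larger subspace contains a non-zero odd vector.

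### 4.3. Coloured states and the S-matrix

The amplitudes of [4] do not vanish, because their external colour tensors are not invariant. One may ask whether some other truncation could keep these amplitudes and still be unitary.

A massless S-matrix needs an infrared prescription, so we state our assumptions. We take $\mathcal S$ to be a formal series in $f$, starting with 1, on the indefinite asymptotic Fock space. Its colour dependence is built from $f$ and $\Omega$ as in the Feynman rules. Its powers are defined order by order, and it preserves the indefinite form order by order.

**(D)** *Under these assumptions, let $\psi$ have bounded particle number and lie in an $\mathcal S$-invariant subspace of non-negative norm. Then $\mathcal S\psi-\psi$ is null.*

We first show that the relevant series terminate. A colour tensor with $n$ free indices is a $K$-equivariant polynomial function of the 3-form $f$. By Hilbert's finiteness theorem [10], such functions form a module with finitely many homogeneous generators over the $K$-invariant polynomials.

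By (2.5) and (2.6), every homogeneous invariant polynomial of positive degree vanishes at our $f$. Hence colour tensors of fixed rank vanish once their degree in $f$ exceeds that of the generators.

Every term of $(\mathcal S-1)^k$ has degree at least $k$. It follows that

$$c(m)=\langle\psi,\mathcal S^m\psi\rangle=\sum_k\binom mk\langle\psi,(\mathcal S-1)^k\psi\rangle \tag{4.7}$$

is a polynomial in $m$, with coefficients given by terminating series.

The vectors $\psi$ and $\mathcal S^m\psi$ have equal norm and lie in a non-negative subspace. The Cauchy-Schwarz inequality gives $|c(m)|\le c(0)$ for all $m\geq0$, so $c$ is constant. The norm of $\mathcal S\psi-\psi$ is then $2c(0)-2\,{\rm Re}\,c(1)=0$, which proves (D).

## 5. Simplest examples

### 5.1. $E^c_2$ Yang-Mills theory

The algebra and the non-zero components of its metric are [3,4]

$$[e_3,e_i]=\epsilon_{ij}e_j\ ,\qquad[e_i,e_j]=\epsilon_{ij}e_4\ ,\qquad i,j=1,2\ ,$$

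$$\Omega_{ij}=k\delta_{ij}\ ,\qquad\Omega_{34}=k\ ,\qquad\Omega_{33}=2\gamma\ . \tag{5.1}$$

It is solvable, non-abelian and 4-dimensional, so (2.2) has one summand and $K=SO(4,\mathbb C)$. For $k>0$ the signature is $(3,1)$.

Here (B) can be checked without the theorems quoted in Section 2. The algebra ${\rm ad}\,\mathcal L$ is the little algebra of the null vector $e_4$ in $so(3,1)$. After complexification, ${\rm ad}(e_1\pm ie_2)$ are the two raising operators of $sl(2)\oplus sl(2)$. An invariant tensor is thus a sum of highest weight vectors, and invariance under $e_3$ requires their spins to be of the form $(l,l)$.

The boost $e_4\to se_4$ multiplies such a vector by $s^{2l}$ and preserves all contractions. Letting $s\to0$ leaves only the singlet parts, as in (2.5). The tensor $f\propto e_1\wedge e_2\wedge e_4$ has spin $(\frac12,\frac12)$ and disappears.

The gauge-invariant field strength $F^3_{\mu\nu}$ also has colour spin $(\frac12,\frac12)$. It is null, as is its product with any gauge-invariant operator. In contrast, $O=\Omega_{ab}F^a_{\mu\nu}F^b_{\mu\nu}$ has the exact correlator

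$$\langle O(x)O(0)\rangle=\frac{48N}{\pi^4|x|^8}\ ,\qquad N=4\ . \tag{5.2}$$

Two of the four units come from $A^i_\mu$. The other two come from the indefinite pair $A^3_\mu,A^4_\mu$, which contributes with a positive sign.

Since $q=1$, the full sector is not unitary. To identify the truncation, consider charge conjugation,

$$C:\ (e_1,e_2,e_3,e_4)\to(e_1,-e_2,-e_3,-e_4)\ . \tag{5.3}$$

It preserves (5.1) and has determinant $-1$. It therefore differs from $\theta$ by an element of $K$ and acts on singlets as $\Theta$ does. *The $C$-even gauge-invariant operators of the $E^c_2$ theory thus define a unitary conformal theory, the $O(4)$-singlet sector of four photons.*

### 5.2. The real form of signature $(2,2)$

The centrally extended 2-dimensional Poincaré algebra [11] has the same complexification:

$$[e_3,e_1]=e_2\ ,\quad[e_3,e_2]=e_1\ ,\quad[e_1,e_2]=-e_4\ ,\qquad\Omega_{11}=-\Omega_{22}=\Omega_{34}=k\ . \tag{5.4}$$

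Now $q=2$. Although this theory has one more ghost-like vector field than the $E^c_2$ theory, its whole gauge-invariant sector is unitary.

### 5.3. Classical doubles and algebras of higher depth

Let $\mathfrak h$ be compact simple of dimension $d$, with a positive invariant form. Take

$$\mathcal L=\mathfrak h\otimes\mathbb R[s]/(s^n)\ ,\qquad n\ge2\ , \tag{5.5}$$

and let $\Omega$ be the coefficient of $s^{n-1}$ in the extension of that form. Every non-zero ideal of $\mathcal L_{\mathbb C}$ contains $\mathfrak h_{\mathbb C}\,s^{n-1}$. Hence $\mathcal L$ is indecomposable of real type, with

$$N=nd\ ,\qquad q=d\,\lfloor n/2\rfloor\ . \tag{5.6}$$

For $n\geq4$ these algebras are outside the depth 1 class of [4]. Their gauge-invariant sector is the $SO(nd)$-singlet sector, and it is unitary exactly when $d\lfloor n/2\rfloor$ is even.

The case $n=2$ is the classical double of [5]. Adding to $\Omega$ a multiple of the Killing form changes neither $N$ nor $q$. By (4.2), the running coupling found there does not affect gauge-invariant correlators.

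Since $d$ has the parity of the rank of $\mathfrak h$, the full sector is positive exactly for even rank. The unitarity argued for in [5] therefore holds, in the sense of norms of gauge-invariant states, for the double of $su(3)$. For the double of $su(2)$ it requires the $Z_2$ projection.

## 6. Conclusions

We have determined all local gauge-invariant correlators of YM theory for every Lie algebra with an invariant metric and no simple ideals. They are those of the singlet sector of free Maxwell fields under the orthogonal group (2.2). The sector is finite and conformal for algebras of any depth, and (C) decides when it is unitary.

This answers the question of [4]. A unitary truncation always exists, but it is a sector of a free theory. By (D), under the assumptions stated there, the non-trivial scattering of coloured particles cannot be kept in any unitary truncation.

Our argument relies on a vacuum invariant under constant gauge transformations. It does not cover backgrounds that break this invariance, such as the instantons of [12], or Wilson loops whose characters are singular at the identity.
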